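\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\def\E{\mathcal{E}}
\def\D{\mathcal{D}}
\def\N{\mathcal{N}}
\def\M{\mathcal{M}}
\def\P{\mathbf{P}}
\def\jv{\langle v\rangle}
\newcommand{\nn}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[The sharp threshold in the limit from VMB to NSFM]{The incompressible Navier--Stokes--Fourier--Maxwell limit of the cutoff Vlasov--Maxwell--Boltzmann system for soft potentials: the sharp threshold for uniform estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

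\begin{abstract}
We determine when the two-species Vlasov--Maxwell--Boltzmann system with a cutoff soft potential, $-3<\gamma<0$, has small-data energy estimates that are global in time and uniform in the Knudsen number. Jiang and Lei proved such estimates for $\gamma\ge-1$ and data in a negative Sobolev space. We prove them for $\gamma\ge-2$ without the negative Sobolev assumption, and we show that they are false for $\gamma<-2$, even with that assumption. For $\gamma<-2$ they are restored if the electromagnetic field and the difference of the two species are small with the weight $\langle x\rangle^m$, $m=\frac12+\frac1\gamma$, and they fail for every smaller $m$. Under this optimal hypothesis we justify the incompressible Navier--Stokes--Fourier--Maxwell limit with Ohm's law.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The scaled VMB system}
We study a dilute plasma in $\R^3$ consisting of two species with equal masses and opposite charges. With Knudsen number $0<\eps\le1$, the Vlasov--Maxwell--Boltzmann (VMB) system in the scaling of \cite{ASR} is
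\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\eps\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm(\eps E+v\times B)\cdot\nabla_vF_\pm=\eps^{-1}Q(F_\pm,F_++F_-),\\
&\partial_tE-\curl B=-j,\qquad \partial_tB+\curl E=0,\qquad \dv E=n,\qquad \dv B=0,
\end{aligned}\right.
\end{equation}
where $n=\eps^{-1}\int(F_+-F_-)\d v$ and $j=\eps^{-2}\int v(F_+-F_-)\d v$. The collision operator is
\[
Q(F,G)=\iint_{\R^3\times\mathbb S^2}\mathbf B\,\{F(v')G(v_*')-F(v)G(v_*)\}\d v_*\d\sigma,\qquad
v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma,
\]
with
\[
\mathbf B=|v-v_*|^\gamma\,\mathbf b\Big(\frac{v-v_*}{|v-v_*|}\cdot\sigma\Big),\qquad -3<\gamma<0,\qquad 0<\mathbf b\le C\ \text{ a.e.}
\]
In this representation, boundedness of $\mathbf b$ is Grad's cutoff assumption.

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\mu=\sqrt M$, and write $F_\pm=M+\eps\mu f_\pm$, $f=(f_+,f_-)$, $f_\pm=g\pm h$. Put
\[
\Gamma^+(u,z)=2\iint\mathbf B\,\mu(v_*)u(v')z(v_*'),\quad \nu[z]=2\iint\mathbf B\,\mu(v_*)z(v_*),\quad \Gamma(u,z)=\Gamma^+(u,z)-u\,\nu[z].
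\]
The collision frequency $\nu=\nu[\mu]\sim\jv^\gamma$ is smooth, radial and nonincreasing, and $|\nabla_v\nu|\lesssim\jv^{\gamma-1}$. Define
\begin{gather*}
K_\pm f=\Gamma^+(f_\pm,\mu)+\Gamma^+(\mu,g)-\mu\,\nu[g],\qquad \mathscr L=\nu-K,\qquad \mathscr T_\pm(f,f)=\Gamma(f_\pm,g),\\
\mathscr F=(\eps E+v\times B)\cdot\nabla_v-\tfrac\eps2E\cdot v,\qquad \mathsf q_0=\mathrm{diag}(1,-1),\qquad \mathsf q_1=(1,-1).
\end{gather*}
The kinetic equation becomes
\begin{equation}\label{pert}
\eps\partial_tf+v\cdot\nabla_xf+\eps^{-1}\mathscr Lf-E\cdot v\mu\,\mathsf q_1=\N:=\mathscr T(f,f)-\mathsf q_0\mathscr Ff .
\end{equation}
With $D_\pm=\partial_t+\eps^{-1}v\cdot\nabla_x\pm(E+\eps^{-1}v\times B)\cdot\nabla_v$, it also reads
\begin{equation}\label{char}
\big(D_\pm+\eps^{-2}\nu[\mu+\eps g]\mp\tfrac12E\cdot v\big)f_\pm=\eps^{-2}S_\pm,\qquad S_\pm=K_\pm f+\eps\Gamma^+(f_\pm,g)\pm\eps E\cdot v\mu .
\end{equation}
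We have $\mathscr L_\pm f=Lg\pm L'h$, where $Lg=-\Gamma(g,\mu)-\Gamma(\mu,g)$ and $L'h=-\Gamma(h,\mu)$. In particular
\begin{equation}\label{odd}
\eps\partial_th+v\cdot\nabla_xh+\eps^{-1}L'h-E\cdot v\mu=\N_h:=\Gamma(h,g)-\mathscr Fg .
\end{equation}
The orthogonal projection onto $\ker\mathscr L$ is
\[
\P_\pm f=\big(\rho\pm\tfrac n2+u\cdot v+\theta\tfrac{|v|^2-3}2\big)\mu,
\]
and $\P\mathscr T(f,f)=0$. For $f^\perp=f-\P f$ one has the classical inequality \cite{GuoSoft,DLYZ}
\begin{equation}\label{coer}
\langle\mathscr Lf,f\rangle\gtrsim\int\nu|f^\perp|^2\d v .
\end{equation}

\subsection{Hydrodynamic limits of the VMB system}
For $\eps=1$, global solutions near $M$ were constructed by Guo \cite{GuoVMB} for hard spheres, and by Duan, Lei, Yang and Zhao \cite{DLYZ} for cutoff soft potentials. The formal limit of \eqref{VMB} is the two-fluid incompressible Navier--Stokes--Fourier--Maxwell (NSFM) system with Ohm's law,
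\begin{equation}\label{NSFM}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla u-\mu_*\Delta u+\nabla\pi=\tfrac12(nE+j\times B),&&\dv u=0,\\
&\partial_t\theta+u\cdot\nabla\theta-\kappa_*\Delta\theta=0,&&\rho+\theta=0,\\
&\partial_tE-\curl B=-j,\qquad \partial_tB+\curl E=0,&&\dv E=n,\quad\dv B=0,\\
&j=nu+\sigma_*\big(E+u\times B-\tfrac12\nabla n\big).
\end{aligned}\right.
\end{equation}
Ars\'enio and Saint-Raymond \cite{ASR} studied this limit for renormalized solutions.

For classical solutions the central question is an energy estimate that is uniform in $\eps$. Jiang and Luo \cite{JLuo} proved one for hard spheres, and Yang and Zhong \cite{YZ} obtained convergence rates in that case. The work closest to the present paper is that of Jiang and Lei \cite{JL}. They treat non-cutoff soft potentials with strong angular singularity, and cutoff potentials with $-1\le\gamma<0$. Their data are small in a velocity-weighted Sobolev space and in a Sobolev space of negative order.

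Xu, Zhou, Gong and Wu \cite{XZGW} extended the non-cutoff result to all angular singularities $0<s<1$ with $\gamma>\max\{-3,-\frac32-2s\}$; see \cite{LXZ} for one species. For the Vlasov--Poisson--Boltzmann system, Wu, Zhou and Li \cite{WZL} reached all cutoff potentials.

In view of \cite{DLYZ,WZL}, one might expect the cutoff theorem of \cite{JL} to hold for all $\gamma>-3$. We show that its uniform energy bound extends exactly to $\gamma\ge-2$, and we find the optimal spatial weight under which it holds for $-3<\gamma<-2$.

\subsection{Notations}
\begin{itemize}
\item $\tau=1+t$, $\jv=(1+|v|^2)^{1/2}$ and $\nabla=\nabla_x$. For $\kappa=(\alpha,\beta)$ we write $\partial^\kappa=\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$.
\item $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ refer to $L^2_v$, while $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2_x$ or $L^2_{x,v}$. We put $|u|_\nu=|\nu^{1/2}u|_2$ and $\|u\|_\nu=\|\nu^{1/2}u\|$.
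\item The constants $C,c>0$, and those implied by $\lesssim$, do not depend on $\eps$ or on time. In particular the rate $c$ in a weight $e^{c|v|^2}$ may decrease from one line to the next.
\item $N\ge10$ is an integer. A \emph{solution} on $[0,T]$ satisfies $E,B\in C([0,T];H^N_x)$ and $e^{c|v|^2}f\in C([0,T];H^N_{x,v})$ for some $c>0$. Initial data always satisfy the two Gauss laws.
\end{itemize}

\subsection{The structure}
Section 2 states the results and describes the method. Section 3 proves the uniform estimate, and Section 4 constructs the counterexample. Section 5 passes to the limit. The Appendix contains the estimates on the collision operator, an averaging lemma, the linear energy estimate and the local theory.

\section{Main results}
Put
\[
p=\max\{2,-\gamma\}\in[2,3),\qquad m_\gamma=\frac12-\frac1p\in\Big[0,\frac16\Big).
\]
For $0<q<\frac14$ and $m\ge0$, the data are measured by
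\begin{align*}
Y&=\|e^{q|v|^2}f_0\|_{H^N_{x,v}}+\|[E_0,B_0]\|_{H^N_x},\\
Y_m&=\|\langle x\rangle^m\jv^{15}h_0\|_{H^6_xL^2_v}+\|\langle x\rangle^m[E_0,B_0]\|_{H^6_x}.
\end{align*}
With $w_\beta=\jv^{-4|\beta|}$, the energy and dissipation functionals are
\begin{align*}
\E_{k\to K}&=\sum_{l=k}^K\|\nabla^l[f,E,B]\|^2,\\
\D_{k\to K}&=\frac1{\eps^2}\sum_{l=k}^K\|\nabla^lf^\perp\|_\nu^2+\sum_{l=k+1}^K\|\nabla^l\P f\|^2+\sum_{l=k}^{K-1}\|\nabla^lE\|^2+\sum_{l=k+1}^{K-1}\|\nabla^lB\|^2,\\
\E_N&=\E_{0\to N}+\sum_{\substack{|\alpha|+|\beta|\le N\\ \beta\ne0}}\|w_\beta\partial^\alpha_\beta f^\perp\|^2,\qquad
\D_N=\D_{0\to N}+\frac1{\eps^2}\sum_{\substack{|\alpha|+|\beta|\le N\\ \beta\ne0}}\|w_\beta\partial^\alpha_\beta f^\perp\|_\nu^2 .
\end{align*}

\subsection{The uniform estimate}
\begin{theorem}\label{T1}
Let $-3<\gamma<0$, $N\ge10$ and $0<q<\frac14$. There are $\delta_0,c,C>0$, independent of $\eps\in(0,1]$, with the following property. If $Y+Y_{m_\gamma}\le\delta_0$, then \eqref{VMB} has a unique global solution, and
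\begin{gather*}
\sup_{t\ge0}\Big\{\E_N+\|e^{c|v|^2}f\|^2_{H^{N-1}_{x,v}}\Big\}+\int_0^\infty\D_N\,\d t\le CY^2,\\
\E_{k\to7-k}(t)\le CY^2(1+t)^{-k},\qquad k=1,2.
\end{gather*}
If $F_\pm\ge0$ initially, then $F_\pm\ge0$ for all times.
\end{theorem}

For $\gamma\ge-2$ we have $m_\gamma=0$ and $Y_0\lesssim Y$, so the only hypothesis is that $Y$ is small.

\subsection{The sharpness}
\begin{theorem}\label{T2}
Let $-3<\gamma<-2$, $0\le m<m_\gamma$ and $0<q<\frac14$. There are $c>0$, an integer $N_1$, times $t_\eps\to0$, and smooth compactly supported data depending on $\eps$, with $E_0=0$ and $f_{0,+}=f_{0,-}\ge0$, such that the following holds for every $N\ge10$.
\begin{itemize}
\item[(i)] For every $0\le\varrho<\frac32$, \ $Y+Y_m+\||\nabla|^{-\varrho}[f_0,B_0]\|\to0$ as $\eps\to0$.
\item[(ii)] For small $\eps$, either the solution does not exist on all of $[0,t_\eps]$, or
\[
\sup_{t\le t_\eps}\E_{0\to4}\ge\eps^{-c}\,Y^2\qquad\text{and}\qquad\sup_{t\le t_\eps}\E_{0\to N_1}\ge\eps^{-c}.
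\]
\end{itemize}
If $m=0$, one can take $N_1=4$.
\end{theorem}

The norms in (ii) contain no weights and no velocity derivatives. Since $q<\frac14$ is arbitrary, the data tend to zero in the norm used in \cite[Theorem 2.2]{JL}. That statement therefore becomes false for every $\gamma<-2$, and $m_\gamma$ in Theorem \ref{T1} cannot be lowered. Theorem \ref{T2} concerns uniform Sobolev bounds. It does not exclude convergence in weaker topologies.

\subsection{The limit}
\begin{theorem}\label{T3}
Let $(f_\eps,E_\eps,B_\eps)$ be solutions given by Theorem \ref{T1}. Suppose that their data converge weakly in $L^2$ to $(f^{in},E^{in},B^{in})$, and let $\rho^{in},n^{in},u^{in},\theta^{in}$ be the coefficients of $\P f^{in}$. Then for every $T<\infty$,
\begin{align*}
f_{\eps,\pm}&\to\big(\rho\pm\tfrac n2+u\cdot v+\theta\tfrac{|v|^2-3}2\big)\mu&&\text{in }L^2(0,T;H^{N-1}_{x,loc}L^2_v),\\
\big(\mathcal Pu_\eps,\tfrac35\theta_\eps-\tfrac25\rho_\eps,n_\eps,E_\eps,B_\eps\big)&\to(u,\theta,n,E,B)&&\text{in }C([0,T];H^{N-1}_{loc}),
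\end{align*}
where $\mathcal P$ is the Leray projection. The limit $(u,\theta,n,E,B)\in L^\infty(\R_+;H^N)$ is the solution of \eqref{NSFM} with data $(\mathcal Pu^{in},\frac35\theta^{in}-\frac25\rho^{in},n^{in},E^{in},B^{in})$.
\end{theorem}

\subsection{The idea and the outline of the proof}
\subsubsection{The origin of the threshold}
The following heuristic explains $m_\gamma$. A magnetic field of size $V/\ell$, supported in a ring of radius $\ell$ and unit cross-section, can hold particles of speed $V$ on an unstable circular orbit. Its weighted Sobolev norm is $V\ell^{m-1/2}$, and derivatives of $f$ grow along the orbit at the rate $\eps^{-1}V\ell^{-1/2}$.

To matter within unit time, this rate must exceed the collision frequency $\eps^{-2}V^\gamma$. It must also exceed $V^2$, because the density of these particles is $e^{-cV^2}$. Both conditions can be met exactly when $\ell\ll V^{|\gamma|}$, and this is compatible with a small field exactly when $m<\frac12-\frac1{|\gamma|}$.

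\subsubsection{The uniform estimate}
The commutators $\eps^{-1}\nabla_xf$ and $\eps^{-1}(v\times\nabla B)\cdot\nabla_vf$ are estimated in \cite{JL} through $\|\nabla B\|_{L^\infty}$, which requires $\gamma\ge-1$. We integrate $\nabla B$ along trajectories instead. A fast particle moves monotonically in some coordinate over a long distance, and a trace inequality applies there (Lemma \ref{Lrate}).

The resulting bound loses a small Gaussian factor in $v$. We recover this factor in the gain term by velocity averaging. This controls the top derivatives with a Gaussian weight, at a polynomial cost in $\tau/\eps$ (Proposition \ref{Ptail}). The cost is harmless, because the bound is used only for $|v|\ge(\tau/\eps)^c$.

\subsubsection{Tools taken from earlier work}
The weights $w_\beta$ go back to \cite{GuoSoft}, and time-dependent Gaussian weights were used in this context in \cite{DYZ}. The interactive functionals follow \cite{DS,JL}, and the time-weighted hierarchy follows \cite{HK}. Gaussian barriers appear in \cite{GPV}. The smoothing of the gain term is due to Lions \cite{Lions}. We use the proof of \cite{BD}, and combine it with averaging as in \cite{Lions,BoD}. The averaging lemma is of the type in \cite{Bou}, with a multiplier proof in the spirit of \cite{JLT}. The two-point problem in Section 4 is a device of Shilnikov \cite{Shi}.

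\section{The uniform estimate}
In this section $m=m_\gamma$ and $\vartheta=\frac1{100}$. We fix a solution on $[0,T]$. Suprema and integrals in time are over $[0,T]$ unless stated otherwise. Put
\begin{gather*}
A_0^2=\sup\E_N+\int\D_N,\qquad A_1^2=\sum_{k=1,2}\Big\{\sup\tau^k\E_{k\to7-k}+\int\tau^k\D_{k\to7-k}\Big\},\\
A=Y+A_0+A_1,\qquad \bar A=A+Y_m .
\end{gather*}

\noindent\textbf{Assumption:} $\bar A\le\delta_1$, where $\delta_1$ is small and independent of $\eps$ and $T$.

\smallskip
Agmon's inequality $\|u\|_{L^\infty_x}^2\lesssim\|\nabla u\|\|\nabla^2u\|$ gives
\begin{equation}\label{Edec}
\int\big(\tau^{3/2}\|E\|_{L^\infty}^2+\tau^2\|\nabla E\|_{L^\infty}^2\big)\lesssim A^2,\qquad I(t):=\int_0^t\|E\|_{L^\infty}\lesssim A .
\end{equation}

\subsection{Lyapunov inequalities}
Given a weight $\omega(t,x)$, let $\E^\omega_{k\to K}$ and $\D^\omega_{k\to K}$ be the functionals obtained by replacing $f$ with $(h,-h)$ and $\d x$ with $\omega^2\d x$. The next lemma is proved in Appendix \ref{Alin}.

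\begin{lemma}\label{Llin}
Let $0\le k\le K-2$ and $K\le N$.

\noindent\textup{(i)} There is $\widetilde\E\sim\E_{k\to K}$ such that
\[
\frac{\d}{\d t}\widetilde\E+c\D_{k\to K}\le C\sum_{l=k}^{K-1}\|\nabla^l\N\|^2+\frac2\eps\sum_{k\le|\alpha|\le K}(\partial^\alpha\N,\partial^\alpha f).
\]
\textup{(ii)} Let $K<N$, and let $\omega\ge1$ be smooth and bounded, with $\partial_t\omega\le0$ and $|\nabla\omega|\lesssim\tau^{-1/2}$. There is $\widetilde\E^\omega\sim\E^\omega_{k\to K}$ such that
\begin{align*}
\frac{\d}{\d t}\widetilde\E^\omega+c\D^\omega_{k\to K}\lesssim{}&\sum_{l=k}^K\|\omega\nu^{-1/2}\nabla^l\N_h\|^2+\tau^{-1/2}\big(\E^\omega_{k\to K}\D_{k\to K+1}\big)^{1/2}\\
&+\tau^{-1/2}(\D^\omega_{k\to K})^{1/2}\sum_{l=k}^K\|\jv^3\nabla^lh\| .
\end{align*}
The constants do not depend on $\sup\omega$.
\end{lemma}

We shall also use the microscopic part of \eqref{pert},
\begin{equation}\label{micro}
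(\eps\partial_t+v\cdot\nabla_x+\mathsf q_0\mathscr F)f^\perp+\eps^{-1}\mathscr Lf^\perp=\mathscr T(f,f)+G,\qquad G=E\cdot v\mu\,\mathsf q_1+[\P,v\cdot\nabla_x+\mathsf q_0\mathscr F]f .
\end{equation}
The function $G$ is $\mu$ times a polynomial in $v$. Its coefficients are built from $E$, moments of $\nabla f$, and products of $[E,B]$ with moments of $f$. Hence
\begin{equation}\label{G}
\|e^{|v|^2/8}\partial^\alpha_\beta G\|\lesssim\D_{0\to N}^{1/2},\qquad|\alpha|\le N-1,\quad|\beta|\le N.
\end{equation}

\subsection{The low-order estimates with weight}
The first two lemmas do not use the Assumption, and they will be applied again in Section 4. For $\Psi(v)\ge0$ put
\[
\mathcal G[\Psi]=\Gamma^+(\Psi,\mu)+\Gamma^+(\mu,\Psi)+\mu\,\nu[\Psi]+\eps\Gamma^+(\Psi,\Psi)+\eps\Psi\nu[\Psi].
\]

\begin{lemma}\label{Lcomp}
Let $\Psi(t,v)>0$ be bounded and $C^1$. Suppose that $|f_\pm|\le\Psi$ when $t=0$ or $|v|\le R$, and that for $|v|>R$
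\begin{equation}\label{super}
\partial_t\Psi+\eps^{-2}\nu\Psi\ge\|E\|_{L^\infty}\big(|\nabla_v\Psi|+\tfrac12|v|\Psi+\eps^{-1}|v|\mu\big)+\eps^{-2}\mathcal G[\Psi].
\end{equation}
Then $|f_\pm|\le\Psi$ everywhere.
\end{lemma}
\begin{proof}
Here the constants may depend on $\eps$, $\Psi$ and the solution. Let $z(t)=\max_\pm\sup_{x,v}(|f_\pm|-\Psi)_+$. We have $\mathcal G[\Psi+z]\le\mathcal G[\Psi]+Cz$. On the set where $|f_\pm|>\Psi$, \eqref{char} and \eqref{super} therefore give
\[
D_\pm(|f_\pm|-\Psi)\le Cz+C|v|\min\{z,Ce^{-c|v|^2}\}\le Cz\log(e+1/z).
\]
Integrate along characteristics. Osgood's lemma gives $z=0$.
\end{proof}

Suppose that $\Psi=e^{-\phi(|v|^2)}$ with $0\le\phi'\le q'<\frac14$. Conservation of energy gives
\begin{equation}\label{sub}
\Psi(v')\le\Psi(v)e^{q'|v_*'|^2},\qquad\Psi(v_*')\le\Psi(v)e^{q'|v'|^2}.
\end{equation}
By \eqref{basic} in the Appendix, it follows that
\begin{equation}\label{Glin}
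\Gamma^+(\Psi,\mu)+\Gamma^+(\mu,\Psi)+\mu\,\nu[\Psi]\le C_{q'}\jv^{-2}\nu\Psi .
\end{equation}

\begin{lemma}\label{Lsup}
For $0<q<\frac14$ there are $R,C,c>0$ with the following property. Suppose that $|f_0|\le Xe^{-q|v|^2}$, that $|f|\le X$ for $|v|\le R$, and that $|E|\le X$, $I(T)\le q/8$ and $\eps X\le c$. Then $|f|\le CXe^{-q|v|^2/2}$.
\end{lemma}
\begin{proof}
Take $\Psi=X\exp(qR^2+I(t)\jv^2-q|v|^2)$. Then $\partial_t\Psi$ dominates the first two terms on the right of \eqref{super}. By \eqref{Glin} and the identity $\Psi(v')\Psi(v_*')=\Psi(v)\Psi(v_*)$, the remaining terms are at most $C\eps^{-2}(R^{-2}+\eps Xe^{qR^2})\nu\Psi$. Choose $R$ large and then $c$ small.
\end{proof}

For functions of $x$ with values in a Hilbert space, and $K=6,7$, define
\[
\nn u_K=\sum_{l\le K}\tau^{\min\{l,2,K-l\}/2}\|\nabla^lu\| .
\]
Thus $\nn{f,E,B}_7\lesssim A$. We write $\nn f_*$ for $\nn f_7$ computed with the velocity norm $|e^{c|v|^2}\cdot|_{H^2_v}$. Put also
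\[
\Lambda(t)=\sum_{|\kappa|\le N-5}\|e^{c|v|^2}\partial^\kappa f\|_{L^\infty_{x,v}}+\|[E,B]\|_{W^{N-5,\infty}},\qquad\eta_0=\frac1{4N}.
\]

\begin{proposition}\label{Plow}
If $c>0$ is small enough, then
\begin{gather}
\|e^{c|v|^2}f\|_{H^{N-1}_{x,v}}\lesssim A,\label{low1}\\
\Lambda\lesssim A\tau^{-\eta_0},\qquad\int\Lambda^2\lesssim A^2,\qquad\int\tau^{-3/2}\nn f_*^2\lesssim A^2.\label{low2}
\end{gather}
\end{proposition}
\begin{proof}
Sobolev embedding, \eqref{Edec} and Lemma \ref{Lsup} give $|f|\lesssim Ae^{-q|v|^2/2}$.

Let $w=\exp(\min\{q|v|^2/4,k\}-I(t)\jv^2)$ with $k\ge1$. Split $\mathscr T(f,f)$ into $\mathscr T(f^\perp,f)$, $\mathscr T(\P f,f^\perp)$ and $\mathscr T(\P f,\P f)$. Lemma \ref{LA1} gives, uniformly in $k$,
\[
\|w\nu^{-1/2}\mathscr T(f,f)\|\lesssim A\|wf^\perp\|_\nu+A\D_N^{1/2}.
\]
Test \eqref{micro} with $\eps^{-1}w^2f^\perp$. The magnetic term vanishes because $w$ is radial. The electric terms are dominated by the term coming from $\partial_tw$. Using \eqref{wcoer} and \eqref{G}, we get $\frac{\d}{\d t}\|wf^\perp\|^2\lesssim\D_N$. Letting $k\to\infty$ gives $\|e^{q|v|^2/8}f\|\lesssim A$.

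We also have $\|\jv^{-4N}f\|_{H^N_{x,v}}\lesssim A$. Interpolating between these two bounds on each set $\R^3_x\times(\text{unit cube in }v)$ and summing proves \eqref{low1}.

For $l\ge1$ let $X_{l,i}=\|\jv^{-4N-2}\nabla^lf\|_{H^i_{x,v}}$. Then
\[
X_{l,i}\lesssim X_{l,0}^{1-\frac i{N-l}}X_{l,N-l}^{\frac i{N-l}},\qquad X_{l,N-l}\lesssim\min\{A,\D_N^{1/2}\},\qquad\int\tau X_{l,0}^2\lesssim A^2\quad(2\le l\le6).
\]
Hence $\int\tau^sX_{l,i}^2\lesssim A^2$ holds with $s=0$ for all $l\ge1$, and with $s=1-\frac i{N-l}$ for $2\le l\le6$.

Let $\widetilde X_{l,i}$ be the same norm with the weight $e^{c|v|^2}$, and let $\eta=\frac1{8N}$. For $l+i\le N-1$ and $c$ small, \eqref{low1} and H\"older's inequality give $\widetilde X_{l,i}\lesssim A^\eta X_{l,i}^{1-\eta}$. Therefore
\begin{equation}\label{Xt}
\int\tau^{s-4\eta}\widetilde X_{l,i}^2\lesssim\int\big(\tau^sX_{l,i}^2+\tau^{s-4}A^2\big)\lesssim A^2 .
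\end{equation}

By Agmon's inequality, the kinetic part of $\Lambda^2$ is at most $C\widetilde X_{1,N-2}\widetilde X_{2,N-3}$. Its time integral is $O(A^2)$ by \eqref{Xt} with $s=0$ and $s=1/N$. It is also $O(A^2\tau^{-2\eta_0})$, because $X_{1,0}+X_{2,0}\lesssim A\tau^{-1/2}$. The field part of $\Lambda$ is at most $C\|\nabla[E,B]\|_{H^{N-4}}\lesssim\min\{\D_N^{1/2},A\tau^{-1/N}\}$.

For the last bound in \eqref{low2}, use \eqref{low1} when $l=0$, and \eqref{Xt} with $i=2$ otherwise. For $l=1,6,7$ the value $s=0$ suffices. For $2\le l\le5$ we need $s-4\eta\ge\frac12$, and we have $s\ge\frac35$ and $4\eta\le\frac1{20}$.
\end{proof}

\subsection{The time decay estimates}
We have $\|u\|_{L^\infty_x}\lesssim\tau^{-3/4}\nn u_K$. By Moser's product inequality, every bounded bilinear map $\Pi$ between Hilbert spaces satisfies
\begin{equation}\label{prod}
\nn{\Pi(u,z)}_K\lesssim\tau^{-3/4}\nn u_K\nn z_K .
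\end{equation}
Splitting the velocities at $\jv=R(\tau/\eps^2)^{1/6}$, with $R\ge1$, gives
\begin{equation}\label{split}
|u|_2^2\le CR^3\tau^{1/2}\eps^{-2}|u|_\nu^2+R^{-30}\tau^{-5}\eps^{10}|\jv^{15}u|_2^2 .
\end{equation}

\begin{proposition}\label{Pdec}
For every $\eta>0$, \ $A_1^2\le\eta A^2+C_\eta(Y^2+A_0^2+A^3)$.
\end{proposition}
\begin{proof}
By Lemma \ref{LA1}, $\nu^{-1/2}\N\in L^2_v$ is a bounded bilinear function of $[f,E,B]\in L^2_v\times\R^6$ and of $e^{c|v|^2}f\in H^2_v$. So \eqref{prod} and \eqref{low2} give $\int\nn{\nu^{-1/2}\N}_7^2\lesssim A^4$.

The coefficients of $\eps^{-1}\P\N$ are multiples of $nE+j\times B$ and $\eps j\cdot E$. Moreover $\int\nn{n,j}_7^2\lesssim A^2$, where we use $n=\dv E$ for the orders $l\le2$. Hence
\[
\int\nn{\eps^{-1}\P\N}_7\nn f_7\lesssim A^2\int\tau^{-3/4}\nn{n,j}_7\lesssim A^3 .
\]

Multiply Lemma \ref{Llin}(i), with $K=7-k$, by $\tau^k$ for $k=1,2$, and integrate. Separate $\N$ into its macroscopic and microscopic parts. By the two bounds above, the right side contributes $O(A^3)$. By \eqref{split} and \eqref{low1}, the derivative of $\tau^k$ contributes at most
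\[
C\tau^{k-1}\E_{k\to7-k}\lesssim\tau^{k-1}\D_{k-1\to8-k}+R^3\tau^{k-\frac12}\eps^{-2}\sum_{l=k}^{7-k}\|\nabla^lf^\perp\|_\nu^2+R^{-30}\tau^{-2}A^2 .
\]
The middle term is bounded by a small multiple of $\tau^k\D_{k\to7-k}$ plus $C_R\D_{0\to7}$. Treat $k=1$ and then $k=2$, and take $R$ large.
\end{proof}

\subsection{The estimate with spatial weight}
Let $\omega=(1+|x|^2/\tau)^{m/2}$ and
\[
A_\omega^2=\sum_{k=0}^2\Big\{\sup\tau^{k-\vartheta}\E^\omega_{k\to6-k}+\int\tau^{k-\vartheta}\D^\omega_{k\to6-k}\Big\}.
\]
The weight is placed only on $[h,E,B]$, since $g$ carries sound waves of speed $O(\eps^{-1})$.

\begin{proposition}\label{Pw}
$A_\omega\lesssim\bar A$.
\end{proposition}
\begin{proof}
Replace $\omega$ by $\omega(1+\epsilon|x|^2/\tau)^{-m/2}$, and let $\epsilon\to0$ at the end. We may then assume that $\omega$ is bounded, so that $A_\omega$ is finite. Uniformly in $\epsilon\in(0,1)$ we have $\partial_t\omega\le0$, $|\nabla\omega|\lesssim\tau^{-1/2}$ and $|\nabla^i\omega|\lesssim\tau^{-i/2}\omega$. By the last bound, $\omega$ may be placed inside or outside the derivatives in $\nn\cdot_6$.

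The term $\N_h$ is bilinear in $[h,E,B]$ and $g$. As before, \eqref{prod} and \eqref{low2} give
\[
\int\tau^{-\vartheta}\nn{\omega\nu^{-1/2}\N_h}_6^2\lesssim A^2A_\omega^2 .
\]

Next let $W=\sum_{l\le5}\|\omega\jv^{15}\nabla^lh\|^2$, and perform the corresponding energy estimate on \eqref{odd}, using \eqref{wcoer}. The term $\Gamma(h,g)$ is absorbed, by Lemma \ref{LA1} and $\Lambda\lesssim A$. The term $\mathscr Fg$ and the term containing $v\cdot\nabla\omega$ are bounded by means of \eqref{low1}. We obtain $\frac{\d}{\d t}W\lesssim\eps^{-2}(\E^\omega_{0\to6}+A^2)$, and so
\begin{equation}\label{W}
W\lesssim\eps^{-2}\tau^2(A_\omega+\bar A)^2 .
\end{equation}

Multiply Lemma \ref{Llin}(ii), with $K=6-k$, by $\tau^{k-\vartheta}$ for $k=0,1,2$, and integrate. Interpolation with \eqref{low1} gives $\|\jv^3\nabla^lh\|^2\lesssim A^2\tau^{-k+\vartheta/2}$ for $k\le l\le6-k$. By the Cauchy--Schwarz inequality in time, the two terms with the factor $\tau^{-1/2}$ contribute $O(AA_\omega)$.

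For $k=0$ the derivative of the time weight has a good sign. For $k=1,2$ it is treated as in Proposition \ref{Pdec}, with \eqref{W} in place of \eqref{low1}. Altogether,
\[
A_\omega^2\le C_R(Y_m^2+AA_\omega+A^2A_\omega^2)+CR^{-30}(A_\omega+\bar A)^2 .
\]
Take $R$ large and then $\delta_1$ small.
\end{proof}

\subsection{The fields along characteristics}
By \eqref{Edec}, the speed varies by less than $1$ along any characteristic of $D_\pm$.

\begin{lemma}\label{Lrate}
Let $0<\eta<1$ and $\bar A\le\eta^2$. Consider a characteristic, and let $V$ be the value of $\jv$ at one of its points. Along it define
\[
\lambda=\eta\big(\eps^{-1}V^{-p}+\eps\tau^{-1-\vartheta}V^2\big),\qquad
\mathcal R=\frac{\lambda+|B|}\eps+\frac1\lambda\Big(\frac V\eps|\nabla B|+|\nabla E|\Big).
\]
Then for $0\le s\le t\le T$, with $C$ independent of $\eta$,
\begin{equation}\label{rate}
\int_s^t\mathcal R\le C\eta\big(\eps^{-2}V^{-p}(t-s)+V^2\big)+C\log(2+t).
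\end{equation}
\end{lemma}
\begin{proof}
The term $\lambda/\eps$ clearly obeys \eqref{rate}. Taking weighted geometric means of the two summands of $\lambda$, we get
\begin{equation}\label{lam}
\lambda\ge\eta V^{-2}\tau^{-\frac13},\qquad\lambda^2\ge\eta^2V^{2-p}\tau^{-1-\vartheta},\qquad\lambda\ge\eta\,\eps^{\frac14}V^{\frac{10-3p}8}\tau^{-\frac58(1+\vartheta)} .
\end{equation}
The first bound and \eqref{Edec} take care of $|\nabla E|/\lambda$. If $V\le10$, then $\lambda\gtrsim\eta/\eps$ and the magnetic terms are $O(\eta\eps^{-2})$. So assume that $V\ge10$.

\smallskip\noindent\emph{Step 1: a trace estimate.}
Let $\tau_0\in\{1,2,4,\dots\}$, $J_0=\{t\le T:\tau_0\le\tau\le2\tau_0\}$ and $\omega_0=(1+|x|^2/\tau_0)^{m/2}$. Fix a coordinate $x_i$, write $x'$ for the other two, and put $X=L^2_{x_i}L^\infty_{x'}$. Splitting the frequencies in $x'$ at $\tau_0^{-1}$ and $\tau_0$ gives the Brezis--Gallouet type inequality
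\[
\|u\|_X\lesssim\log^{1/2}(2\tau_0)\|\nabla u\|+\tau_0^{-1}\|u\|_{H^2}.
\]
By Proposition \ref{Pw}, for $l=0,1$,
\[
\sup_{J_0}\|\omega_0\nabla^lB\|_X\lesssim\bar A\tau_0^{\vartheta-\frac{1+l}2},\qquad\|\omega_0\nabla^{l+1}E\|_{L^2(J_0;X)}\lesssim\bar A\tau_0^{\vartheta-1}.
\]
For $u=\omega_0\nabla^lB$ we have $\partial_tu=-\omega_0\nabla^l\curl E$. Hence
\[
\big\|\sup_{J_0}|u|\big\|_X^2\le\sup_{J_0}\|u\|_X^2+2\int_{J_0}\|u\|_X\|\partial_tu\|_X\lesssim\bar A^2\tau_0^{2\vartheta-1-\frac l2}.
\]
Since $\langle x\rangle^m\le\tau_0^{1/12}\omega_0$, the functions $b_l(x_i)=\sup_{t\in J_0,\,x'}|\nabla^lB|$ satisfy
\begin{equation}\label{beta}
\|\langle x_i\rangle^mb_l\|_{L^2(\R)}\lesssim\beta_l,\qquad\beta_0:=\bar A\tau_0^{-2/5},\quad\beta_1:=\bar A\tau_0^{-13/20}.
\end{equation}

\smallskip\noindent\emph{Step 2: monotone pieces of the trajectory.}
For an interval $J\subset J_0$ let $\ell_J=V|J|/\eps$. Put $\ell_0=(c_0V/\beta_0)^p$ with $c_0$ small, and suppose first that $\ell_J\le\ell_0$.

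At the left end of $J$ some component satisfies $|v_i|\ge V/4$. As long as $|v_i|\ge V/8$, we may use $x_i$ as the variable of integration, and it covers an interval of length at most $2\ell_J$. The $L^2$ norm of $\langle x_i\rangle^{-m}$ on such an interval is $O(\ell_J^{1/2-m})=O(\ell_J^{1/p})$. So \eqref{beta} gives
\[
\frac V\eps\int|\nabla^lB|\,\d t\le C\beta_l\,\ell_J^{1/p}.
\]
The case $l=0$ shows that $v$ changes by at most $1+Cc_0V<V/8$. Hence $|v_i|\ge V/8$ holds on all of $J$.

Cutting an arbitrary interval $J\subset J_0$ into such pieces, we obtain
\begin{equation}\label{pass}
\frac V\eps\int_J|\nabla^lB|\lesssim\beta_l\min\{\ell_J,\ell_0\}^{1/p}+\beta_l\,\ell_J(\beta_0/V)^{p-1},\qquad l=0,1.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
On $J_0$ the function $\lambda$ is comparable to a constant. The second bound in \eqref{lam} gives $\beta_0^pV^{1-p}\lesssim\lambda$ and $\beta_1\beta_0^{p-1}V^{2-p}\lesssim\lambda^2$. So the last term of \eqref{pass} contributes $O(\int_J\lambda/\eps)$ to $\int_J\mathcal R$, for both values of $l$.

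For $l=0$ the first term of \eqref{pass} contributes $O(1)$. For $l=1$, put $d_J=\eps^{-2}V^{-p}|J|$, so that $\ell_J=\eps V^{p+1}d_J$. The first term then contributes at most
\[
C\lambda^{-1}\beta_1\ell_J^{1/p}=C\big\{\lambda^{-1}\beta_1\eps^{\frac1p}V^{\frac3p-1}\big\}\,d_J^{\frac1p}\,(V^2)^{1-\frac1p}\lesssim\eta\tau_0^{-\vartheta}(d_J+V^2).
\]
Here we used the third bound in \eqref{lam}, together with
\[
\tfrac1p\ge\tfrac14,\qquad\tfrac3p-1\le\tfrac{10-3p}8\quad(2\le p\le3),\qquad\tfrac58(1+\vartheta)+\vartheta\le\tfrac{13}{20}.
\]
Sum over the $O(\log(2+t))$ intervals $J=[s,t]\cap J_0$.
\end{proof}

\subsection{The top-order estimate with weight}
\begin{proposition}\label{Ptail}
There are $c,C>0$ such that $\|e^{c|v|^2}f(t)\|_{H^N_{x,v}}\le C(\tau/\eps)^CA$.
\end{proposition}
\begin{proof}
Fix $t$, and let $Z=A+\sup_{s\le t}\|\jv f(s)\|_{H^N_{x,v}}$, which is finite. Let $U_i=|\nabla_x^{N-i}\nabla_v^if_\pm|$, with $U_{-1}=U_{N+1}=0$. For $|\kappa|=N$ and $i=|\beta|$, differentiating \eqref{char} gives
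\begin{multline}\label{top}
\big|\big(D_\pm+\eps^{-2}\nu[\mu+\eps g]\mp\tfrac12E\cdot v\big)\partial^\kappa f_\pm\big|\\
\lesssim\frac1\eps U_{i-1}+\frac{|B|}\eps U_i+\Big(\frac{|v|}\eps|\nabla B|+|\nabla E|\Big)U_{i+1}+\frac1{\eps^2}\Sigma,
\end{multline}
where
\[
\Sigma=\sum_{|\kappa|=N}\big\{|\Gamma^+(\partial^\kappa f_\pm,\mu+\eps g)|+|\Gamma^+(\mu+\eps f_\pm,\partial^\kappa g)|\big\}+\Sigma'.
\]
The remainder $\Sigma'$ contains the terms $\partial^\kappa(E\cdot v\mu)$ and $(\mu+\eps f_\pm)\nu[\partial^\kappa g]$. It also contains the collision and force terms in which every factor $f$ carries at most $N-1$ derivatives. In each quadratic term of this last kind, one factor carries at most $\lfloor\frac{N+1}2\rfloor\le N-5$ derivatives. Proposition \ref{Plow} and Lemma \ref{LA1} therefore give $\|e^{c|v|^2}\Sigma'\|\lesssim A$.

\smallskip\noindent\emph{Step 1: the gain terms have Gaussian decay.}
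Let $u$ be a derivative of $f_\pm$ of order $N$, and let $\psi$ be $\mu+\eps g$ or $\mu+\eps f_\pm$. Uniformly in time and $x$, we have $|\psi|\lesssim e^{-c|v|^2}$ and $|\psi|_{H^3_v}\lesssim1$.

The force field is divergence free in $v$. So \eqref{top} shows that $(\eps\partial_t+v\cdot\nabla_x)u$ is $O(Z/\eps)$ in $L^2_xH^{-1}_v$. By Lemma \ref{LA3},
\[
\|\langle\nabla_x\rangle^{1/6}u\|_{L^2(0,t;L^2_xH^{-1}_v)}\lesssim Z_1:=\tau Z/\eps .
\]
Let $u_r$ be the mollification of $u$ in $(x,v)$ at scale $r\le1$, with a compactly supported kernel. By \eqref{low1} and the last bound,
\[
\|e^{c|v|^2}u_r\|\lesssim r^{-1}A,\qquad\|u-u_r\|_{L^2(0,t;L^2_xH^{-1}_v)}\lesssim r^{1/6}Z_1 .
\]
Apply Lemma \ref{LA1} to $u_r$, and Lemma \ref{LA2} with $d=r^{1/18}$ to $u-u_r$. For each integer $k\ge0$ we get
\[
\|\Gamma^+(u,\psi)\|_{L^2((0,t)\times\R^3\times\{k\le|v|<k+1\})}\lesssim Z_1\big(r^{-1}e^{-ck^2}+\langle k\rangle^2r^{(3+\gamma)/18}\big),
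\]
and the same bound for $\Gamma^+(\psi,u)$. Choose $r=e^{-ck^2/2}$ and sum over $k$. This gives
\begin{equation}\label{Sig}
\|e^{c_1|v|^2}\Sigma\|_{L^2((0,t)\times\R^6)}\lesssim Z_1,
\end{equation}
where $c_1\in(0,q/2)$ depends only on $\gamma$, $N$ and $q$.

\smallskip\noindent\emph{Step 2: integration along characteristics.}
Follow the characteristic $(x(s),v(s))$ that ends at $(t,x,v)$, and take $V=\jv$ in Lemma \ref{Lrate}. Let $\mathbf U^2=\sum_{|\kappa|=N}\lambda^{2|\beta|}|\partial^\kappa f_\pm|^2$. The function $\lambda$ decreases in time, and $\nu[\mu+\eps g]\ge\nu/2\gtrsim V^{-p}$. So \eqref{top} gives, along almost every characteristic,
\[
\frac{\d}{\d s}\mathbf U\le\big(-c\eps^{-2}V^{-p}+C\mathcal R+CV\|E\|_{L^\infty}\big)\mathbf U+C\eps^{-2}\langle\lambda\rangle^N\Sigma .
\]
Note that $\lambda+\lambda^{-1}\le C_\eta V^3/\eps$. For $\eta$ small and $\delta_1\le\eta^2$, \eqref{rate} yields
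\[
|\nabla_{x,v}^Nf_\pm(t,x,v)|\le C_\eta(\tau/\eps)^Ce^{C\eta V^2}\Big\{|\nabla^N_{x,v}f_{0,\pm}|(x(0),v(0))+\int_0^t\Sigma(s,x(s),v(s))\d s\Big\}.
\]
Fix $\eta$ so that also $C\eta\le c_1/4$. The flow preserves Lebesgue measure and changes speeds by less than $1$. So \eqref{Sig} and \eqref{low1} give $\sup_{s\le t}\|e^{c|v|^2}f(s)\|_{H^N}\lesssim(\tau/\eps)^CZ$.

Finally, $\|\jv f\|_{H^N}^2\lesssim\|\jv^{-4N}f\|_{H^N}\|e^{c|v|^2}f\|_{H^N}$. Hence $Z^2\lesssim(\tau/\eps)^CAZ$, and the proposition follows.
\end{proof}

\subsection{The a priori estimates}
\begin{proposition}\label{Ptop}
$A_0^2\lesssim Y^2+A^3$.
\end{proposition}
\begin{proof}
Let $H=\|\jv^3f\|_{H^N_{x,v}}+\|[E,B]\|_{H^N}$. For $R\ge1$, Proposition \ref{Ptail} gives
\[
\|\jv^3f^\perp\|_{H^N_{x,v}}\lesssim R^{4N+5}\eps\D_N^{1/2}+e^{-cR^2}(\tau/\eps)^CA .
\]
Take $R^{4N+5}=(\tau/\eps)^{\eta_0}$. Then $H\lesssim A+\tau^{\eta_0}\D_N^{1/2}$. By \eqref{low2} and \eqref{Edec},
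\begin{equation}\label{LH}
\int\Lambda^2H^2\lesssim A^4,\qquad\int\|E\|_{L^\infty}H\lesssim A^2 .
\end{equation}
For $|\kappa|\le N$, apply Leibniz' rule and Lemma \ref{LA1}, and bound the factor with fewer derivatives by $\Lambda$. This gives
\begin{equation}\label{NL}
\|\nu^{-\frac12}\partial^\kappa\mathscr T(f,f)\|+\|\nu^{-\frac12}[\partial^\kappa,\mathscr F]f\|+\|\nu^{-\frac12}[\partial^\kappa,\mathscr F]f^\perp\|+\|\N\|_{H^{N-1}_xL^2_v}\lesssim\Lambda H .
\end{equation}

\emph{Spatial derivatives.} Use Lemma \ref{Llin}(i) with $k=0$ and $K=N$. Integration by parts in $v$ gives
\[
\eps^{-1}|(\mathsf q_0\mathscr F\partial^\alpha f,\partial^\alpha f)|\lesssim A\|E\|_{L^\infty}H .
\]
For $\alpha\ne0$, the coefficients of $\eps^{-1}\P\mathsf q_0[\partial^\alpha,\mathscr F]f$ are products of derivatives of $[E,B]$ and of $[n,j]$, of total order $|\alpha|$. Their pairing with $\partial^\alpha\P f$ is $O(A\D_N)$. All other terms are paired with $\eps^{-1}\partial^\alpha f^\perp$ and are covered by \eqref{NL}. With \eqref{LH} we obtain
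\[
\sup\E_{0\to N}+\int\D_{0\to N}\lesssim Y^2+A^3 .
\]

\emph{Mixed derivatives.} Let $\beta\ne0$. Apply $\partial^\alpha_\beta$ to \eqref{micro} and test with $\eps^{-1}w_\beta^2\partial^\alpha_\beta f^\perp$. For the transport commutator we use $w_\beta\lesssim\nu w_{\beta-e_i}$. By \eqref{bcoer}, \eqref{G} and \eqref{NL},
\[
\frac{\d}{\d t}\|w_\beta\partial^\alpha_\beta f^\perp\|^2+\frac c{\eps^2}\|w_\beta\partial^\alpha_\beta f^\perp\|_\nu^2\lesssim\frac1{\eps^2}\sum_{\substack{|\alpha'|+|\beta'|\le N\\|\beta'|<|\beta|}}\|w_{\beta'}\partial^{\alpha'}_{\beta'}f^\perp\|_\nu^2+\D_{0\to N}+\Lambda^2H^2 .
\]
Induction on $|\beta|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Under the Assumption, Propositions \ref{Pdec} and \ref{Ptop} give $A^2\le\frac12A^2+C(Y^2+A^3)$. Hence $A\le CY$ if $\delta_1$ is small. The quantity $A$ is continuous in $T$, and it is $O(Y)$ at $T=0$. So if $\delta_0$ is small, $A\le CY$ on the whole interval of existence. Proposition \ref{Ptail} and Lemma \ref{Lloc} show that this interval is $[0,\infty)$. The weighted bound is \eqref{low1}.
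\end{proof}

\section{Failure of the uniform estimate below the threshold}

\subsection{The initial data}
Now $p=-\gamma\in(2,3)$ and $0\le m<\frac12-\frac1p$. Fix $\varsigma$ with $(\frac12-m)^{-1}<\varsigma<p$, so that $\varsigma>2$. Fix also $q<q_1<q_2<\frac14$. Define the large parameter $V$ by $\eps=V^{-1-p/2}$, and put
\[
\ell=V^\varsigma,\qquad\delta=V\ell^{-1/2},\qquad s_*=2V^2,\qquad t_\eps=\frac{\eps s_*}\delta=2V^{(\varsigma-p)/2},\qquad\M=t_\eps^{-1/4}.
\]
As $V\to\infty$,
\begin{equation}\label{par}
\eps^{-2}V^\gamma=V^2,\qquad\delta\ell^m\to0,\qquad\M^2t_\eps\to0,\qquad\eps V^2\M\to0 .
\end{equation}

We use cylindrical coordinates $(r,\varphi,x_3)$. On the set $v_\varphi>0$ put
\[
y=(r-\ell,x_3),\qquad w=\delta^{-1}(v_r,v_3),\qquad\xi_\pm=y\pm w,\qquad\zeta=|v|-V .
\]
Choose $\psi_1\in C_c^\infty(\R^2)$ such that $\psi=\partial_2^2\psi_1$ equals $-y_1+|y|^2/2$ for $|y|\le5$. Choose a smooth function $0\le\chi\le1$ on $\R^5$ that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. The data are
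\[
E_0=0,\qquad B_0=\frac Vr\big(\partial_1\psi(y)\,e_3-\partial_2\psi(y)\,e_r\big),\qquad f_{0,\pm}=e^{-q_1|v|^2}\chi(\xi_+,\xi_-,\zeta)\mathbf 1_{v_\varphi>0}.
\]
They are smooth and compactly supported, and they satisfy the Gauss laws.

The field $B_0$ and its derivatives have size $V/\ell$ on a set of volume $O(\ell)$. Moreover $B_0$ is $\partial_{x_3}^2$ of a field with the same bounds. All the norms of $f_0$ in the theorem are $O(e^{-cV^2})$. Hence
\[
Y\sim\delta,\qquad Y_m\lesssim\delta\ell^m,\qquad\||\nabla|^{-\varrho}[f_0,B_0]\|\lesssim\delta .
\]
This proves Theorem \ref{T2}(i).

By uniqueness, the solution is invariant under rotations about the $x_3$ axis. In the next two lemmas $V$ is large, $t_1\le t_\eps$, and we suppose that
\begin{equation}\label{hyp}
\text{the solution exists on $[0,t_1]$ and satisfies }\E_{0\to4}\le\M^2\delta^2\text{ there}.
\end{equation}

\subsection{The bounds on the fields}
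\begin{lemma}\label{Lfield}
On $[0,t_1]$ we have
\begin{gather}
|f|\lesssim\M e^{-q_1|v|^2/2},\qquad\E_{0\to0}\lesssim\delta^2,\qquad\|E\|_{L^\infty}\le\M/V,\label{c1}\\
\|E\|_{C^1(r\ge\ell/4)}+t_\eps^{-1}\|B-B_0\|_{C^1(r\ge\ell/4)}\lesssim\M V/\ell .\label{c2}
\end{gather}
\end{lemma}
\begin{proof}
Let $R$ be given by Lemma \ref{Lsup} for $q_1$, and put $X(t)=\M+\sup_{s\le t,\,x,\,|v|\le R}|f|$. We have $I(t_1)=o(1)$. As long as $\eps X\le c$, that lemma gives $|f|\le CXe^{-q_1|v|^2/2}$.

A characteristic that ends in $|v|\le R$ stays in $|v|\le R+1$, where $\nu\gtrsim1$. Integrate \eqref{char} along it, using \eqref{point} and $\|f\|_{L^\infty_xL^2_v}\le\M$. For any $\eta>0$ this gives $X\le C\eta X+C_\eta\M+C\eps X^2$. Since $\eps\M\to0$, continuity gives $X\lesssim\M$. This is the first bound in \eqref{c1}.

A unit ball centred in $\{r\ge\ell/4\}$ has at least $c\ell$ disjoint rotated copies. So an axisymmetric field $W$ satisfies $\|W\|_{C^1(r\ge\ell/4)}\lesssim\ell^{-1/2}\|W\|_{H^3}$. Since $\|B-B_0\|_{H^3}\lesssim t_\eps\sup\|E\|_{H^4}$, we obtain \eqref{c2}.

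Let $e=|f|_2^2+|E|^2+|B|^2$. By \eqref{coer}, Lemma \ref{LA1} and the Gaussian bound just proved,
\begin{equation}\label{loc}
\partial_te+\dv\big(\eps^{-1}\langle vf,f\rangle+2E\times B\big)\le C\M^2e .
\end{equation}
Integrating in $x$ gives $\E_{0\to0}\lesssim\delta^2$.

It remains to bound $E$ at a point $x^0$ with $r\le\ell/4$. Let $\eta=(\varsigma-2)/4$, $d=V^\eta t_\eps/\eps$ and $\phi=e^{-|x-x^0|/d}$. Then $\ell/d\sim V^\eta$. Write $O(V^{-\infty})$ for a quantity smaller than every power of $V^{-1}$. We have $\int\phi e=O(V^{-\infty})$ at $t=0$, and $|\langle vf,f\rangle|\le V^\eta e+O(V^{-\infty})$. So \eqref{loc} gives
\[
\frac{\d}{\d t}\int\phi e\le Ct_\eps^{-1}\int\phi e+O(V^{-\infty}).
\]
Thus $E$ is $O(V^{-\infty})$ in $L^2$ of the unit ball around $x^0$, uniformly in $x^0$. Interpolation with the $H^4$ bound gives $|E(x^0)|=O(V^{-\infty})$. Together with \eqref{c2} and $\ell\gg V^2$, this completes \eqref{c1}.
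\end{proof}

\subsection{The effect of collisions on the beam}
Let $\nu_0$ be the value of $\nu$ at $|v|=V/2$. Choose a smooth nondecreasing function $\chi_0$ with $\chi_0(s)\le s$, such that $\chi_0(s)=s$ for $s\le1$ and $\chi_0(s)=\frac32$ for $s\ge2$. Put
\[
\tilde\nu=\nu_0\chi_0(\nu/\nu_0),\qquad a(t,v)=\exp\big(-q_1|v|^2-t\eps^{-2}\tilde\nu(v)\big).
\]
On the shell $||v|-V|\le10$ we have $\tilde\nu=\nu$, and $a=e^{-(q_1+o(1))V^2}$ for $t\le t_\eps$.

\begin{lemma}\label{Lbeam}
Along any characteristic of $D_+$ that stays in the shell $||v|-V|\le10$, the quotient $f_+/a$ varies by $O(\M t_\eps)=o(1)$ on $[0,t_1]$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{Lcomp} to $\Psi=\Psi_1+\Psi_2$, where
\[
\Psi_1=\Xi a,\qquad\Psi_2=C_2\M\,\Xi e^{-q_2|v|^2},\qquad\Xi=\exp\big(C_1\M t(1+|v|^2/V^2)\big).
\]
As a function of $|v|^2$, $\tilde\nu$ is nonincreasing, with derivative $O(V^{\gamma-2})=O(\eps^2)$. So $\Psi_1=e^{-\phi(|v|^2)}$ with $q_1-o(1)\le\phi'\le q'$, where $q'=q_1-C_1\M t/V^2$. Also $\Psi\lesssim C_2\M e^{-q'|v|^2}$.

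Apply \eqref{Glin} to $\Psi_1$ and to $\Psi_2$. Apply \eqref{sub} to the quadratic terms that contain $\Psi_1$, and use $\Psi_2(v')\Psi_2(v_*')=\Psi_2(v)\Psi_2(v_*)$. Together with \eqref{c1}, this bounds the right side of \eqref{super} by
\[
C\big\{\M|v|/V+\eps^{-2}\nu\,(\jv^{-2}+C_2\eps\M)\big\}\Psi .
\]
For large $V$, the constant $C$ does not depend on $C_1$ or $C_2$. The left side of \eqref{super} is at least
\[
\big\{C_1\M(1+|v|^2/V^2)+\eps^{-2}(\nu-\tilde\nu)\big\}\Psi .
\]
Choose $R$ with $CR^{-2}\le\frac14$. By \eqref{c1} we can then choose $C_2\ge1$ so that $|f|\le\Psi_2$ for $|v|\le R$.

Where $\nu\ge3\nu_0$ we have $\nu-\tilde\nu\ge\nu/2$. Where $\nu<3\nu_0$ we have $|v|\gtrsim V$, and \eqref{par} gives
\begin{equation}\label{gain1}
\eps^{-2}\nu\,(\jv^{-2}+C_2\eps\M)\lesssim1 .
\end{equation}
In both regions \eqref{super} holds for $|v|>R$, once $C_1$ and then $V$ are large. Hence $|f_\pm|\le\Psi$.

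On the shell we have $\Psi\lesssim a$. There the same estimates and \eqref{gain1} give $\eps^{-2}|S_+|+\eps^{-1}|f_+\nu[g]|\lesssim a$. Also $D_+a+\eps^{-2}\nu a=E\cdot\nabla_va$, and $|E||v|\lesssim\M$. So \eqref{char} gives $|D_+(f_+/a)|\lesssim\M$.
\end{proof}

\subsection{The unstable orbit}
\begin{proposition}\label{Pcontra}
For large $V$, \eqref{hyp} cannot hold with $t_1=t_\eps$.
\end{proposition}
\begin{proof}
Suppose that it does. The characteristics of $D_+$ satisfy $\eps(\dot r,\dot x_3)=(v_r,v_3)$ and
\[
\eps\dot v_r=\frac{v_\varphi^2}r+v_\varphi B_3-v_3B_\varphi+\eps E_r,\qquad\eps\dot v_3=v_rB_\varphi-v_\varphi B_r+\eps E_3,\qquad\dot\zeta=E\cdot\frac v{|v|}.
\]
By axisymmetry this is a closed system for $(\xi_+,\xi_-,\zeta)$.

We work in the box $\Omega=\{|\xi_+|,|\xi_-|,|\zeta|\le4\}$, with the time variable $s=\delta t/\eps\in[0,s_*]$. In $C^1(\Omega)$ we have $v_\varphi/V=1+o(1)$ and $r/\ell=1+o(1)$. Since $\delta^2=V^2/\ell$, the centrifugal term and $B_0$ contribute
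\[
e_1+\nabla\psi(y)+o(1)=y+o(1)
\]
to $\d w/\d s$. By \eqref{c2}, the fields $B-B_0$ and $E$ contribute $O(\M t_\eps)$ and $O(\eps\M/V)$, also in $C^1(\Omega)$. Since $\d y/\d s=w$, we get
\[
\xi_+'=\xi_++\mathsf R,\qquad\xi_-'=-\xi_--\mathsf R,\qquad\zeta'=\mathsf R_0,\qquad\sup_s\big(\|\mathsf R\|_{C^1(\Omega)}+s_*\|\mathsf R_0\|_{C^1(\Omega)}\big)=o(1).
\]

Given $|\bar w|,|\bar\zeta|\le\frac12$ and $b\in\{0,3e_1\}$, we look for a trajectory with $\xi_-(0)=b$, $w(s_*)=\bar w$ and $\zeta(s_*)=\bar\zeta$. This amounts to the fixed point problem
\begin{align*}
\xi_-(s)&=e^{-s}b-\int_0^se^{s'-s}\mathsf R\,\d s',\\
\xi_+(s)&=e^{s-s_*}\big(\xi_-(s_*)+2\bar w\big)-\int_s^{s_*}e^{s-s'}\mathsf R\,\d s',\qquad\zeta(s)=\bar\zeta-\int_s^{s_*}\mathsf R_0\,\d s',
\end{align*}
where $\xi_-(s_*)$ in the second line stands for the right side of the first line.

This map sends $C([0,s_*];\Omega)$ to itself. Its Lipschitz constant for the norm $\sup_se^{s/2}|\cdot|$ is $o(1)$. So it has a fixed point for each $b$, and the two fixed points are at distance $O(1)$ in that norm. They start at $(o(1),b,\bar\zeta+o(1))$. At the starting point we thus have $\chi=1$ for $b=0$, and $\chi=0$ for $b=3e_1$.

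Lift both trajectories to characteristics that end at the angle $\varphi=0$. They end with the same velocity $v$, at points $x^0$ and $x^1$ with $|x^0-x^1|\lesssim e^{-s_*/2}=e^{-V^2}$. By Lemma \ref{Lbeam},
\[
|f_+(t_\eps,x^0,v)-f_+(t_\eps,x^1,v)|\ge\tfrac12a(t_\eps,v).
\]
The embedding $H^2(\R^3)\subset C^{1/2}$ and the inequality $q_1<\frac14$ now give $\|f_+(t_\eps,\cdot,v)\|_{H^2_x}\gtrsim e^{V^2/4}$.

As $(\bar w,\bar\zeta)$ varies, these velocities $v$ fill a set of measure at least $c\delta^2$. Hence $\E_{0\to2}(t_\eps)\gtrsim\delta^2e^{V^2/2}$, which contradicts \eqref{hyp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Suppose that the solution exists on $[0,t_\eps]$. By Proposition \ref{Pcontra} there is a first time $t_1\le t_\eps$ at which $\E_{0\to4}=\M^2\delta^2$. Since $Y\sim\delta$ and $\M\sim V^{(p-\varsigma)/8}$, the first inequality follows.

By \eqref{c1} and interpolation, $\E_{0\to N_1}(t_1)\gtrsim\M^{N_1/2}\delta^2$ for $N_1\ge4$. For large $N_1$ this is a positive power of $V$. If $m=0$, we may take $\varsigma$ so close to $2$ that $\M\delta\sim V^{(p-\varsigma)/8-(\varsigma-2)/2}$ is already a positive power of $V$. Then $N_1=4$ suffices.
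\end{proof}

\section{Limit to the two-fluid incompressible NSFM system with Ohm's law}
We prove Theorem \ref{T3} by the moment method of \cite{BGL,ASR,JLuo}. Let $\mathcal A=(v\otimes v-\frac13|v|^2\mathrm{Id})\mu$ and $\mathcal B=\frac12(|v|^2-5)v\mu$. The moments of \eqref{pert} satisfy
\begin{equation}\label{cons}
\left\{\begin{aligned}
&\partial_t\rho_\eps+\eps^{-1}\dv u_\eps=0,\qquad\partial_tn_\eps+\dv j_\eps=0,\\
&\partial_tu_\eps+\eps^{-1}\nabla(\rho_\eps+\theta_\eps)+\dv\langle\mathcal A,\eps^{-1}g_\eps^\perp\rangle=\tfrac12(n_\eps E_\eps+j_\eps\times B_\eps),\\
&\partial_t\theta_\eps+\tfrac2{3\eps}\dv u_\eps+\tfrac23\dv\langle\mathcal B,\eps^{-1}g_\eps^\perp\rangle=\tfrac\eps3j_\eps\cdot E_\eps .
\end{aligned}\right.
\end{equation}

\emph{Compactness.} By Theorem \ref{T1}, along a subsequence $\eps^{-1}(g_\eps^\perp,h_\eps^\perp)$ converges weakly in $L^2(\R_+;H^N_xL^2(\nu\d v))$ to some $(g_1,h_1)$. By the Gaussian bound, $f_\eps^\perp\to0$ in $L^2(0,T;H^{N-1}_xL^2_v)$.

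The functions $\mathcal Pu_\eps$, $\frac35\theta_\eps-\frac25\rho_\eps$, $n_\eps$, $E_\eps$ and $B_\eps$ are bounded in $L^\infty(\R_+;H^N)$. Their time derivatives are bounded in $L^2(0,T;H^{N-1})$. So a subsequence converges in $C([0,T];H^{N-1}_{loc})$.

The pair $(\rho_\eps+\theta_\eps,u_\eps-\mathcal Pu_\eps)$ solves the acoustic system with speed $\sqrt{5/3}\,\eps^{-1}$. Its data are bounded in $H^N$ and its forcing is bounded in $L^1(0,T;H^{N-1})$. Strichartz' inequality $\|e^{it|\nabla|}z\|_{L^4(\R^{1+3})}\lesssim\|z\|_{\dot H^{1/2}}$ \cite{Str} shows that the pair is $O(\eps^{1/4})$ in $L^4((0,T)\times\R^3)$. By interpolation we get the stated convergences along the subsequence, with $\dv u=0$ and $\rho+\theta=0$.

\emph{Identification.} Let $g$ and $h=\frac n2\mu$ be the limits of $g_\eps$ and $h_\eps$. Passing to the limit in \eqref{pert} gives
\[
Lg_1=\Gamma(g,g)-v\cdot\nabla g,\qquad L'h_1=\Gamma(h,g)+\big(E+u\times B-\tfrac12\nabla n\big)\cdot v\mu .
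\]
Since $g\in\ker L$, we have $\Gamma(g,g)=\frac12L(g^2/\mu)$ and $\Gamma(h,g)=\frac n2L'g$. Also $v\cdot\nabla g=\mathcal A:\nabla u+\mathcal B\cdot\nabla\theta$. By \eqref{coer}, the functions $L^{-1}\mathcal A$, $L^{-1}\mathcal B$ and $L'^{-1}(v\mu)$ exist in $L^2(\nu\d v)$. Rotational invariance then gives
\begin{gather*}
\langle\mathcal A,g_1\rangle=u\otimes u-\tfrac13|u|^2\mathrm{Id}-\mu_*(\nabla u+\nabla u^T),\qquad\langle\mathcal B,g_1\rangle=\tfrac52(u\theta-\kappa_*\nabla\theta),\\
j=2\langle h_1,v\mu\rangle=nu+\sigma_*\big(E+u\times B-\tfrac12\nabla n\big),
\end{gather*}
with the positive constants
\[
\mu_*=\tfrac1{10}\langle\mathcal A,L^{-1}\mathcal A\rangle,\qquad\kappa_*=\tfrac2{15}\langle\mathcal B,L^{-1}\mathcal B\rangle,\qquad\sigma_*=\tfrac23\langle v\mu,L'^{-1}(v\mu)\rangle .
\]
Insert these relations in the equations for $\mathcal Pu_\eps$ and $\frac35\theta_\eps-\frac25\rho_\eps$ obtained from \eqref{cons}, and in Maxwell's equations. This gives \eqref{NSFM} with the stated data.

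Solutions of \eqref{NSFM} in $L^\infty(0,T;H^N)$ are unique, by the $L^2$ energy estimate for the difference of two of them. So the whole family converges. \qed

\appendix
\section{Appendix}

\subsection{Properties of the collision operator}
The velocities $v'$ and $v_*'$ run over a sphere of diameter $|v-v_*|$. Therefore $\int e^{-a|v_*'|^2}\d\sigma\lesssim\langle v-v_*\rangle^{-2}$ for every $a>0$, and
\begin{equation}\label{basic}
\iint\mathbf B\,e^{-a|v_*|^2}\lesssim\nu,\qquad\iint\mathbf B\,e^{-a|v_*|^2}\big(e^{-a|v_*'|^2}+e^{-a|v'|^2}\big)\lesssim\jv^{-2}\nu .
\end{equation}
The substitution $\sigma\to-\sigma$ exchanges $v'$ and $v_*'$. Our upper bounds use only that $\mathbf b$ is bounded, so they are symmetric in the two arguments of $\Gamma^+$.

For a derivative $\varphi$ of $\mu$, let $\Gamma^+_\varphi$, $\nu_\varphi$ and $\Gamma_\varphi$ denote the operators with $\varphi(v_*)$ in place of $\mu(v_*)$. By translation invariance, $\partial_\beta\Gamma(u,z)$ is a combination of the terms $\Gamma_{\partial_{\beta_0}\mu}(\partial_{\beta_1}u,\partial_{\beta_2}z)$ with $\beta_0+\beta_1+\beta_2=\beta$.

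\begin{lemma}\label{LA1}
Let $0<a<\frac14$ and $|\psi|\le e^{-a|v|^2}$. Let $w=\jv^ke^{\phi(|v|^2)}$ with $k\in\R$ and $-\frac18\le\phi'\le\frac a2$. Then $|w\nu^{-1/2}u\,\nu_\varphi[\psi]|_2\lesssim|wu|_\nu$, and
\[
|w\nu^{-\frac12}\Gamma^+_\varphi(u,\psi)|_2+|w\nu^{-\frac12}\Gamma^+_\varphi(\psi,u)|_2+|w\nu^{-\frac12}\psi\,\nu_\varphi[u]|_2\lesssim|\jv^{-1}wu|_\nu .
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{basic}. By conservation of momentum and energy,
\[
w(v)\lesssim w(v')\langle v_*\rangle^{|k|}\langle v_*'\rangle^{|k|}e^{|v_*|^2/8+a|v_*'|^2/2}.
\]
Hence, for any $z$,
\[
|\langle w\Gamma^+_\varphi(u,\psi),z\rangle|\lesssim\iiint\mathbf B\,e^{-c|v_*|^2-c|v_*'|^2}|wu|(v')\,|z|(v)\lesssim|\jv^{-1}wu|_\nu\,|\jv^{-1}z|_\nu .
\]
The last step uses the Cauchy--Schwarz inequality, the pre-post collisional change of variables and \eqref{basic}. The last operator in the statement acts on $wu$ through a kernel bounded by $Ce^{-c|v|^2}|v-v_*|^\gamma e^{-c|v_*|^2}$, so Schur's test applies.
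\end{proof}

In particular, if $\phi(0)$ is bounded above, then
\begin{equation}\label{wcoer}
\langle w^2\mathscr Lu,u\rangle\ge\tfrac12|wu|_\nu^2-C|u|_\nu^2 .
\end{equation}

\begin{lemma}\label{LA2}
If $|\psi|_{H^3_v}\le1$ and $0<d\le1$, then
\[
|\jv^{-2}\Gamma^+(u,\psi)|_2+|\jv^{-2}\Gamma^+(\psi,u)|_2\lesssim d^{3+\gamma}|u|_2+d^\gamma|u|_{H^{-1}_v}.
\]
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz argument above, the region $|v-v_*|\le d$ gives an operator of norm $O(d^{3+\gamma})$ on $L^2$. Let $Q_d^+$ be the gain term of $Q$ restricted to $|v-v_*|>d$. We first show, following \cite{BD}, that
\begin{equation}\label{BD}
|Q_d^+(z_1,z_2)|_{H^1}\lesssim d^\gamma|\jv^2z_1|_2\,|\jv^2z_2|_2 .
\end{equation}
Let $H(y,y')=|y'|^\gamma\mathbf 1_{|y'|>d}\,z_1(y+\frac{y'}2)z_2(y-\frac{y'}2)$. Bobylev's identity reads
\[
\widehat{Q_d^+}(\xi)=\int\mathbf b\Big(\frac\xi{|\xi|}\cdot\sigma\Big)\widehat H\Big(\xi,\frac{|\xi|\sigma}2\Big)\d\sigma .
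\]
So $|\widehat{Q_d^+}|\lesssim\|H\|_{L^1}$. The trace inequality on spheres holds uniformly in the radius, and it gives $|\xi|\,|\widehat{Q_d^+}(\xi)|\lesssim\|\widehat H(\xi,\cdot)\|_{H^1}$. These two bounds imply \eqref{BD}.

The adjoint of the remaining part of $u\mapsto\Gamma^+(u,\psi)$ is
\[
z\mapsto2\iint_{|v-v_*|>d}\mathbf B\,\psi(v_*)z(v')\mu(v_*')=C\int\widehat\psi(k)\,e^{-ik\cdot v}\,Q_d^+(e^{ik\cdot}z,e^{ik\cdot}\mu)\,\d k,
\]
because $v_*=v'+v_*'-v$. Since $\int\langle k\rangle|\widehat\psi|\lesssim1$, \eqref{BD} bounds its $H^1$ norm by $Cd^\gamma|\jv^2z|_2$. The lemma follows by duality.
\end{proof}

We record two more estimates. The first is of the type proved in \cite{GuoSoft}: for $\beta\ne0$,
\begin{equation}\label{bcoer}
\langle w_\beta^2\partial_\beta\mathscr Lu,\partial_\beta u\rangle\ge\tfrac12|w_\beta\partial_\beta u|_\nu^2-C\sum_{|\beta'|<|\beta|}|w_{\beta'}\partial_{\beta'}u|_\nu^2 .
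\end{equation}
To see this, let $\chi_R$ be a smooth cutoff to $|v|\lesssim R$. Lemma \ref{LA1} handles the terms with fewer than $|\beta|$ derivatives on $u$. For large $R$ it also handles $K(1-\chi_R)\partial_\beta u$. For $z=\chi_R\partial_\beta u$, Lemma \ref{LA2} and the compactness of $z\mapsto\mu\nu[z]$ on $L^2$ give $|\jv^{-2}Kz|_2\le\eta|z|_2+C_\eta|z|_{H^{-1}}$. This suffices, since $w_\beta\nu^{-1/2}\lesssim\jv^{-2}$.

The second is pointwise: for every $\eta>0$,
\begin{equation}\label{point}
|Ku|_{L^\infty_v}\le\eta|u|_{L^\infty_v}+C_\eta|u|_2 .
\end{equation}
The region where $|v-v_*|<d$ or $|\frac{v-v_*}{|v-v_*|}\cdot\sigma|>1-d$ contributes at most $\eta|u|_{L^\infty}$ if $d$ is small. On its complement, at fixed $v$ and $\sigma$, the maps $v_*\mapsto v'$ and $v_*\mapsto v_*'$ are injective with Jacobian at least $d/8$. The Cauchy--Schwarz inequality gives the second term.

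\subsection{An averaging lemma}
\begin{lemma}\label{LA3}
Let $u\in C([0,t];L^2_{x,v})$ satisfy $\eps\partial_tu+v\cdot\nabla_xu=G$, with $\eps\le1$. Then
\[
\int_0^t\|\langle\nabla_x\rangle^{1/6}u\|^2_{L^2_xH^{-1}_v}\lesssim(1+t)\sup_{[0,t]}\|u\|^2+\int_0^t\|G\|^2_{L^2_xH^{-1}_v}.
\]
\end{lemma}
\begin{proof}
In the Fourier variables $(\xi,\zeta)$ the equation is $\eps\partial_t\hat u-\xi\cdot\nabla_\zeta\hat u=\hat G$. It suffices to consider $|\xi|\ge1$. Put $k=|\xi|^{1/6}$, and split $\zeta$ into its components along and across $\xi$.

Let $\mathfrak m=\mathbf 1_{|\zeta_\perp|\le k}\,\chi(\zeta_\parallel)$, where $\chi$ is odd and piecewise linear. It rises from $0$ to $1$ on $[0,k]$, returns to $0$ on $[k,k+k^3]$, and vanishes beyond. Then
\[
|\mathfrak m|\le1,\qquad|\mathfrak m|\langle\zeta\rangle\lesssim k^3,\qquad\xi\cdot\nabla_\zeta\mathfrak m\ge k^5\mathbf 1_{|\zeta|\le k}-k^3 .
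\]
Multiply the equation by $\mathfrak m\overline{\hat u}$, take real parts, and integrate in time and $\zeta$. After division by $k^3$,
\[
k^2\iint_{|\zeta|\le k}|\hat u|^2\lesssim\iint\big(|\hat u|^2+\langle\zeta\rangle^{-2}|\hat G|^2\big)+\int\big(|\hat u(0)|^2+|\hat u(t)|^2\big)\d\zeta .
\]
For $|\zeta|>k$ we have $k^2\langle\zeta\rangle^{-2}\le1$. Integrate in $\xi$.
\end{proof}

\subsection{The proof of Lemma \ref{Llin}}\label{Alin}
\emph{The part $[h,E,B]$.} We have $h=\frac n2\mu+h^\perp$, $j=\frac2\eps\langle h^\perp,v\mu\rangle$ and $\langle\N_h,\mu\rangle=0$. Taking moments of \eqref{odd} gives
\[
\partial_tn+\dv j=0,\qquad\eps^2\partial_tj+\nabla n-2E=\mathsf r,\qquad|\mathsf r|\lesssim|\nabla h^\perp|_\nu+\eps^{-1}|h^\perp|_\nu+|\N_h|_2 .
\]
Together with Maxwell's equations, we obtain four pointwise identities:
\begin{align*}
&\partial_t(2|h|_2^2+|E|^2+|B|^2)+2\dv\big(\eps^{-1}\langle vh,h\rangle+E\times B\big)+4\eps^{-2}\langle L'h,h\rangle=4\eps^{-1}\langle\N_h,h^\perp\rangle,\\
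&\partial_t(-\eps^2j\cdot E)-\dv(nE)+n^2+2|E|^2=-\mathsf r\cdot E+\eps^2|j|^2-\eps^2j\cdot\curl B,\\
&\partial_t(\eps^2j\cdot\nabla n)+\dv(\eps^2j\dv j)+|\nabla n|^2=(\mathsf r+2E)\cdot\nabla n+\eps^2|\dv j|^2,\\
&\partial_t(-E\cdot\curl B)-\dv(B\cdot\nabla B+\curl E\times E)+|\nabla B|^2=j\cdot\curl B+|\curl E|^2 .
\end{align*}
Apply them to $\partial^\alpha[h,E,B]$, with $|\alpha|$ running from $k$ up to $K$, $K-1$, $K-1$ and $K-2$ respectively. In the second identity, when $|\alpha|=K-1$, write $j\cdot\curl B=B\cdot\curl j+\dv(B\times j)$.

Add the identities with the coefficients $1,\eta^2,\eta^3,\eta^3$, where $\eta$ is small. By \eqref{coer}, the first one controls $|\partial^\alpha j|^2$. Young's inequality then absorbs all terms on the right that do not involve $\N_h$. The quantity under $\partial_t$ is pointwise equivalent to the energy density.

For (ii), multiply by $\omega^2$ and integrate. The term with $\partial_t\omega$ has a good sign. Since $\langle v\mu,\mu\rangle=0$, the kinetic flux is at most $C\eps^{-1}|\partial^\alpha h^\perp|_\nu|\jv^3\partial^\alpha h|_2$. Every other flux is a product of two factors. One is a derivative of $E$, $j$ or $\nabla B$ controlled by $\D_{k\to K+1}$, and the other is controlled by the energy density. Since $|\nabla\omega^2|\lesssim\tau^{-1/2}\omega$, this proves (ii). For (i) we take $\omega=1$, and the fluxes disappear.

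\emph{The part $g$.} Let $Pg=(\rho+u\cdot v+\theta\frac{|v|^2-3}2)\mu$. The microscopic part of $v\cdot\nabla Pg$ is $\mathcal Cg=\mathcal A:\nabla u+\mathcal B\cdot\nabla\theta$. By Plancherel's theorem, $\|\mathcal Cg\|^2\gtrsim\|\nabla[u,\theta]\|^2$.

The equations for $g^\perp$, $u$ and $\rho$ read
\[
\eps\partial_tg^\perp=-\mathcal Cg+\cdots,\qquad\eps\partial_tu=-\nabla(\rho+\theta)+\cdots,\qquad\eps\partial_t\rho=-\dv u .
\]
Tested against polynomials times $\mu$, the omitted terms are bounded by a constant times $\|\nabla g^\perp\|_\nu+\eps^{-1}\|g^\perp\|_\nu+\|\N\|$. Also $\|\eps\partial_tPg\|\lesssim\|\nabla Pg\|+\|\nabla g^\perp\|_\nu+\|\N\|$.

Let $\mathcal I=\eps(g^\perp,\mathcal Cg)+\eta\eps(u,\nabla\rho)$ with $\eta$ small. When the time derivative falls on $\mathcal Cg$ or on $\nabla\rho$, integrate by parts in $x$. This gives
\[
\frac{\d}{\d t}\mathcal I+c\|\nabla Pg\|^2\lesssim\eps^{-2}\big(\|g^\perp\|_\nu^2+\|\nabla g^\perp\|_\nu^2\big)+\|\N\|^2 .
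\]
Apply this to $\partial^\alpha g$ for $k\le|\alpha|\le K-1$, and add a small multiple of the result to the $L^2$ identities for $\partial^\alpha g$, $k\le|\alpha|\le K$. Since $\|f\|^2=2\|g\|^2+2\|h\|^2$, the two parts together give (i). \qed

\subsection{Local solutions}
\begin{lemma}\label{Lloc}
Let $0<c<\frac14$ and $\|e^{c|v|^2}f_0\|_{H^N_{x,v}}+\|[E_0,B_0]\|_{H^N}\le R$. Then there is a unique solution on an interval whose length depends only on $\eps$, $c$, $R$, $N$ and the kernel. Nonnegativity of $F_\pm$ is preserved.
\end{lemma}
\begin{proof}
This is the usual iteration at fixed $\eps$. Let $w=e^{(c-kt)\jv^2}$ for $kt\le c/2$. We have $w(v)\le w(v')w(v_*')$. By the Cauchy--Schwarz inequality and the pre-post collisional change of variables,
\[
|w\Gamma_\varphi(u,z)|_2+|w\Gamma_\varphi(z,u)|_2\lesssim|wu|_2\,|wz|_{L^2\cap L^\infty}.
\]
So $\Gamma$ is a bounded bilinear map for the norm $\sum_{|\kappa|\le i}\|w\partial^\kappa\cdot\|$, for $i=N-1$ and $i=N$.

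Given an iterate, solve the linear Vlasov equation with its fields and its collision terms, and solve Maxwell's equations with its current. In the energy estimates the force terms lose one power of $\jv$. For large $k$ this loss is absorbed by $\partial_tw=-k\jv^2w$.

On a short interval the iterates are therefore bounded at order $N$ and contract at order $N-1$. The limit solves \eqref{VMB}, and the Gauss laws are propagated by the continuity equation. The same difference estimate gives uniqueness. Finally, the negative part of $F_\pm$ obeys a linear Gronwall inequality in $L^1$, so it remains zero.
\end{proof}

\end{document}
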